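\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{ithm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Norm}{N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
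\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wS}{\widetilde S}
\newcommand{\wSi}{\widetilde\Sigma}
\newcommand{\wO}{\widetilde{\mathcal O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}

\begin{document}

\title{The exponent in Gross' tower of fields conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of vanishing that a set of places imposes on Stickelberger elements in abelian towers $K\supseteq E\supseteq F$ over a totally real field: exactly if $E$ contains a CM field, and up to a bounded error otherwise. It can exceed the exponent predicted by Gross by any amount. The main tool is a class number formula for the Stickelberger element modulo the product of all the local augmentation ideals.
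\end{abstract}

\tableofcontents

\section{Introduction}

Fix a totally real field $F$ of degree $n$. Let $K/F$ be a finite abelian extension with group $G$, let $S$ be a finite set of primes of $F$ containing those that ramify in $K$, and put $\Sigma=S\cup S_\infty$. We discard the trivial case $\#\Sigma=1$. A finite set $T$ of primes outside $S$ is called \emph{admissible} if no root of unity $\ne1$ in $K$ is congruent to $1$ modulo all primes above $T$. For such $T$ the Stickelberger element
\[
\Theta=\Theta_{S,T}(K/F)=\prod_{\fq\in T}\bigl(1-\Norm(\fq)^{1-s}[\sigma_\fq^{-1}]\bigr)\sum_{(\fa,S)=1}[\sigma_\fa^{-1}]\Norm(\fa)^{-s}\ \Big|_{s=0}
\]
belongs to $\bZ[G]$ by \cite{cassou,dr}. Here $\sigma_\fa$ is the Artin symbol.

Let $E$ be an intermediate field, $\Delta=\Gal(E/F)$ and $I=\Ker(\bZ[G]\to\bZ[\Delta])$. If $r$ places of $\Sigma$ split completely in $E$, Gross \cite{gross} predicted that $\Theta\in I^{\min(r,\#\Sigma-1)}$. Dasgupta and Spie{\ss} \cite[Theorem 1]{ds} proved that $\Theta\in I^r$ when $E$ is not totally real, and that $\Theta\in I^{r-1}$ and $2\Theta\in I^r$ when it is. The remaining case of the prediction was settled by Hirose (see Remark \ref{rem:history}).

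In this paper we look for the true exponent. Given $E/F$ and $S$, let $m(E/F,S)$ be the largest $m$ such that
\[
\Theta_{S',T}(K/F)\in I^m\qquad\text{for all $K\supseteq E$, $S'\supseteq S$ and $T$ as above.}
\]
Put $r_S(\chi)=\ord_{s=0}L_S(\chi,s)$. Among the characters of $\Delta$ of $2$-power order, let $X_1$ be the group of those that are squares of Hecke characters of finite order, and $X_\infty$ the group of those that are $2^N$-th powers of such characters for every $N$. Let $d_v$ be the largest order of a local component $\theta_v$ with $\theta\in X_\infty$. Below, $\psi$ runs through the characters of $\Delta$ of odd order.

\begin{ithm}\label{thm:main}
(a) We always have $m(E/F,S)\ge\min_\chi r_S(\chi)$, where $\chi$ runs through the characters of $\Delta$.

\noi (b) If $E$ contains a CM field then
\[
m(E/F,S)=\min\{r_S(\chi)\mid \chi\text{ is a totally odd character of }\Delta\}.
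\]
(c) If $E$ contains no CM field then
\[
m(E/F,S)=\min_{\psi,\ \xi\in X_1}\ \sum_{v\in\Sigma,\ \psi_v=1}\frac1{\max(d_v,\ord\xi_v)}\ +\ O(1),
\]
where the error is bounded in terms of $E/F$ alone.

\noi (d) Suppose in (c) that $X_1$ is cyclic, as is the case when $E/F$ is cyclic. Let $q=\#X_1$ and let $2^bq$ be the $2$-part of $[E:F]$. Then
\[
m(E/F,S)\ \ge\ \min_\psi\Bigl\lfloor\frac1q\sum_{\xi\in X_1}r_S(\psi\xi)\Bigr\rfloor-b,
\]
and every $S$ is contained in a set for which equality holds.
\end{ithm}

Part (a) contains Gross' prediction, since $r_S(\chi)\ge\min(r,\#\Sigma-1)$ for all $\chi$. The gain is unbounded already over $\bQ$. If $E=\bQ(\mu_{12})$ and $S$ consists of $2$, $3$ and $a$ primes from each of the classes $5$ and $7$ modulo $12$, then $r=0$ and $m(E/\bQ,S)=a$. If $E=\bQ(\sqrt5)$ and $S$ consists of $5$ and $2a$ inert primes, then $r=\min_\chi r_S(\chi)=1$, whereas $m(E/\bQ,S)\ge a+1$.

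We do not determine the error term in (c) beyond what is said in (d). It is affected by class numbers (Remark \ref{rem:error}).

The lower bounds in Theorem \ref{thm:main} come from a congruence for $\Theta$. Let $\rec_v\colon F_v^*\to G$ be the local reciprocity map, with image $G_v$, and put
\[
I_v=\Ker(\bZ[G]\to\bZ[G/G_v]),\qquad J=\prod_{v\in\Sigma}I_v.
\]
Write $\Sigma=\{v_1,\dots,v_{t+1}\}$ and let $u_1,\dots,u_t$ be a basis of the group of $S$-units congruent to $1$ modulo $\ft=\prod_{\fq\in T}\fq$. Let $\Cl_{S,T}$ be the ray class group modulo $\ft$ of the ring of $S$-integers. Define
\[
\cR=\det\bigl([\rec_{v_1}(u_j)\cdots\rec_{v_i}(u_j)]-1\bigr)_{1\le i,j\le t},\qquad \cN=\sum_\fa[\sigma_\fa],
\]
where $\fa$ runs through representatives of $\Cl_{S,T}$ prime to $S\cup T$.

\begin{ithm}\label{thm:cong}
For every admissible $T$ we have $\Theta_{S,T}(K/F)\equiv\cN\cR\pmod J$. This residue class is annihilated by $2$ and by the augmentation ideal of $\bZ[G]$.
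\end{ithm}

As in \cite{ds}, we prove Theorem \ref{thm:cong} by evaluating an Eisenstein cocycle on a homology class built from local $1$-cocycles. Our cocycle is the extension class of an exact complex of polyhedral chains on $F\otimes\bR$. Modulo the product of the archimedean augmentation ideals it can be computed from germs of chains at the origin, where it becomes an Euler class (Prop.\ \ref{prop:euler}). This is the source of the regulator $\cR$. Section \ref{sec:lower} turns the congruence into the lower bounds of Theorem \ref{thm:main}, and section \ref{sec:upper} constructs the towers that give the upper bounds.

\begin{remark}\label{rem:history}
(a) The inclusions $2\Theta\in J$ and $\Theta\in\prod_{v\ne v_0}I_v$ for archimedean $v_0$ are in \cite{ds}, under stronger conditions on $T$. Hirose \cite{hirose1,hirose2} extended the second to every $v_0\in\Sigma$ and proved Gross' refined class number formula. Theorem \ref{thm:cong} sharpens his result. To our knowledge, the earlier forms of that formula, including the refinements of Tate, Aoki and Burns (see \cite{aoki,burns,hirose2}), have moduli containing $(\sum_{v\in\Sigma}I_v)\prod_{v\ne v_0}I_v$. For values at negative integers see Galanakis--Spie{\ss} \cite{gs}.

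\noi (b) Zeros of $L$-functions that are not caused by completely split places were studied by Emmons and Popescu \cite{ep} in the context of the Rubin--Stark conjecture.

\noi (c) Dasgupta, Kakde and Silliman \cite{dks} proved the minus part of the equivariant Tamagawa number conjecture. It should be possible to derive Theorem \ref{thm:cong} from their work as well. We use their theorem only for the equality in Theorem \ref{thm:main}(d).

\noi (d) Section \ref{sec:eis} draws on several known ideas: the topological Eisenstein classes of Nori and of Beilinson--Kings--Levin \cite{bkl}, the additive twist of Cassou-Nogu\`es \cite{cassou}, Hill's lexicographic perturbation \cite{hill}, and signed fundamental domains \cite{cdg,df}. Spherical chains and the Euler class appear in a related role in the work of Xu \cite{xu}, which builds on that of Sharifi and Venkatesh.
\end{remark}

\paragraph{Notation.}
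For an abelian group $N$ we write $I(N)$ for the augmentation ideal of $\bZ[N]$. A non-positive power of an ideal is the unit ideal. If $U$ is free abelian of finite rank, $\eta_U$ is a generator of its top homology group. We put $H=\Gal(K/E)$ and $c_v=\rec_v(-1)$ for $v\mid\infty$. Characters of Galois groups have finite order and are identified with Hecke characters, and $\chi$ is totally odd if $\chi(c_v)=-1$ for all $v\mid\infty$. Thus $E$ contains a CM field if and only if $\Delta$ has a totally odd character. Recall \cite[Prop.\ I.3.4]{tate} that
\begin{equation}\label{order}
r_S(1)=\#\Sigma-1,\qquad r_S(\chi)=\#\{v\in\Sigma\mid\chi_v=1\}\quad\text{for }\chi\ne1.
\end{equation}

\section{Cohomology classes associated with the places of $F$}\label{sec:classes}

In sections \ref{sec:classes}--\ref{sec:stick} the data $K,S,T$ are fixed. Choose a finite set of primes $\wS\supseteq S$, disjoint from $T$, with $\Cl_{\wS,T}=1$. Put $\wSi=\wS\cup S_\infty$, let $\wO$ be the ring of $\wS$-integers, and let $\Gamma$ be the group of units of $\wO$ congruent to $1$ modulo $\ft$. Then $\wO$ is a principal ideal domain, $\wO^*/\Gamma=(\wO/\ft)^*$, and $\Gamma$ is free of rank $d=\#\wSi-1$. We extend $u_1,\dots,u_t$ to a basis $u_1,\dots,u_d$ of $\Gamma$.

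\subsection{The classes $e_v$}

Put $N_v=F_v^*/\bR_+$ for $v\mid\infty$ and $N_v=F_v^*/(\cO_v^*\cap\Ker\rec_v)$ for $v\in\wS$. The image of $x\in F_v^*$ in $\bZ[N_v]$ is written $[x]_v$. For $W\subseteq\wSi$ let
\[
N_W=\prod_{v\in W}N_v,\qquad M_W=\bigotimes_{v\in W}I(N_v)\subseteq\bZ[N_W],
\]
with the diagonal action of $\Gamma$. We abbreviate $N_{S_\infty}$ to $N_\infty$. Let $e_v\in H^1(\Gamma,I(N_v))$ be the class of $x\mapsto[x]_v-1$. Up to sign, products with $e_v$ are the connecting homomorphisms of
\begin{equation}\label{aug}
0\lra I(N_v)\lra\bZ[N_v]\lra\bZ\lra0.
\end{equation}
Let $e_W\in H^{\#W}(\Gamma,M_W)$ be the cup product of the $e_v$ with $v\in W$. Its sign will not matter.

\begin{lemma}\label{lemma:koszul}
Let $W\subseteq\wSi$ be an ordered set of $d$ places. For $v\in W$ and $1\le j\le d$ put
\[
\alpha_{vj}=([u_j]_v-1)\prod_{w\in W,\ w<v}[u_j]_w.
\]
Then $e_W\cap\eta_\Gamma\in H_0(\Gamma,M_W)$ is represented by $\pm\det(\alpha_{vj})$.
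\end{lemma}

\begin{proof}
We compute cohomology with the Koszul complex on generators $\theta_1,\dots,\theta_d$, whose differential is $\sum_j(u_j-1)\theta_j\wedge{}$. Put $\alpha_v=\sum_j\alpha_{vj}\theta_j$. If $W'$ is an initial segment of $W$, then for coefficients in $\bZ[N_{W'}]$ the differential equals $\sum_{v\in W'}\alpha_v\wedge{}$.

Suppose that $\bigwedge_{v\in W'}\alpha_v$ represents $\pm e_{W'}$, and let $w$ be the next place. Regarded as a cochain with values in $M_{W'}\otimes\bZ[N_w]$, this element has differential $\alpha_w\wedge\bigwedge_{v\in W'}\alpha_v$. By \eqref{aug} the latter represents $\pm e_{W'\cup\{w\}}$. By induction $\pm e_W$ is represented by $\det(\alpha_{vj})\,\theta_1\wedge\dots\wedge\theta_d$.
\end{proof}

\subsection{The classes $z_v$}

The following is a variant of the $1$-cocycles of \cite[\S3.2]{ds}. We write $C_c$ for locally constant functions with compact support. For $v\in\wS$ let $F_v^*$ act on functions with values in $\bZ[N_v]$ by $(xf)(y)=[x]_vf(x^{-1}y)$. The coboundary of the function $y\mapsto1_{\cO_v}(y)(1-[y]_v)$ on $F_v^*$ is
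\[
z_v(x)(y)=1_{x\cO_v}(y)([x]_v-[y]_v)-1_{\cO_v}(y)(1-[y]_v).
\]
For $y$ near $0$ this equals $[x]_v-1$. Hence $z_v$ is a $1$-cocycle with values in $C_c(F_v,I(N_v))$, and evaluation at $0$ takes its class to $e_v$. Put $F_{\wS}=\prod_{v\in\wS}F_v$ and
\[
\vartheta=\Bigl(\bigcup_{v\in\wS}z_v\Bigr)\cap\eta_\Gamma\ \in\ H_{n-1}(\Gamma,C_c(F_{\wS},M_{\wS})).
\]
Evaluation at $0$ takes $\vartheta$ to $\pm e_{\wS}\cap\eta_\Gamma$.

Fix uniformizers $\varpi_v$. Let $\iota_v\colon I(N_v)\to\bZ[N_v]$ be the inclusion if $v\in S$, and division by $[\varpi_v]_v-1$ if $v\in\wS-S$. Put $\iota=\bigotimes_v\iota_v$ and $\phi=\bigotimes_v\phi_v$, where
\[
\phi_v(y)=1_{\cO_v^*}(y)[y]_v\quad(v\in S),\qquad\phi_v=1_{\varpi_v\cO_v}\quad(v\in\wS-S).
\]
The function $\phi_v$ is $\cO_v^*$-invariant. So the translate $\fa\phi$ is defined for $\fa$ in the group $Z=\prod_{v\in\wS}F_v^*/\cO_v^*$ of fractional ideals supported on $\wS$. Let $U_0$ and $\overline\Gamma$ be the kernel and the image of $\Gamma\to Z$.

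\begin{lemma}\label{lemma:theta}
We have $\iota_*\vartheta=\pm\sum_\fa\cor_{U_0}^\Gamma(\fa\phi\cap\eta_{U_0})$, where $\fa$ runs through representatives of $Z/\overline\Gamma$.
\end{lemma}

\begin{proof}
For $v\in S$ the cocycle $\iota_vz_v$ differs from $x\mapsto(1_{\cO_v}-1_{x\cO_v})(y)[y]_v$ by the coboundary of $1_{\cO_v}$. For $v\notin S$ we have $z_v(\varpi_v)=([\varpi_v]_v-1)1_{\varpi_v\cO_v}$. In both cases $\iota_vz_v$ is cohomologous to the cocycle that vanishes on $\cO_v^*$ and sends $\varpi_v$ to $\phi_v$.

It follows that $\iota_*\bigcup z_v$ is the image under $[\fa]\mapsto\fa\phi$ of the pull-back of a class $\mu\in H^{\#\wS}(Z,\bZ[Z])$ with $\mu\cap\eta_Z=\pm1\in H_0(Z,\bZ[Z])$. Applying the transfer gives $\mu|_{\overline\Gamma}\cap\eta_{\overline\Gamma}=\pm\sum_\fa[\fa]$. Now write $\Gamma\cong U_0\times\overline\Gamma$, so that $\eta_\Gamma=\pm\eta_{U_0}\times\eta_{\overline\Gamma}$.
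\end{proof}

\section{The Eisenstein cocycle and the Euler class}\label{sec:eis}

\subsection{Quasi-periodic chains}

Fix a character $\omega$ of the additive group $\wO/\ft=\prod_{\fq\in T}\cO_F/\fq$ that is nontrivial on every factor. Let $\zeta$ generate its image, and put $A=\bZ[\zeta,(1-\zeta)^{-1}]\subseteq\bC$.

A \emph{$k$-chain} on $V=F\otimes\bR=\bR^n$ is a locally finite $A$-linear combination of oriented convex polyhedra of dimension $k$. Chains are taken modulo subdivision, and reversing an orientation changes the sign. Thus $0$-chains are functions with locally finite support. Using the standard orientation, $n$-chains are piecewise constant functions defined almost everywhere. The group $V^*=(\bR^*)^n$ acts on chains by push-forward.

For $L\in Z$ let $\cC_k(L)$ be the module of $k$-chains on which translation by $-\lambda$ acts as multiplication by $\omega(\lambda)$, for all $\lambda\in L$. The union $\cC_k=\bigcup_L\cC_k(L)$ is stable under $\Gamma$.

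\begin{lemma}\label{lemma:exact}
The complex $0\to\cC_n\to\dots\to\cC_1\to\cC_0\to0$ is exact.
\end{lemma}

\begin{proof}
Every $L$ contains an element $\lambda$ with $\omega(\lambda)=\zeta$. Let $h_\lambda(c)$ be $(\zeta-1)^{-1}$ times the image of $[0,1]\times c$ under $(\tau,x)\mapsto x-\tau\lambda$, degenerate polyhedra being zero. This operator commutes with translations, and the prism formula gives $\partial h_\lambda+h_\lambda\partial=1$ on $\cC_\bullet(L)$.
\end{proof}

Put $Q(\tau)=(\tau,\tau^2,\dots,\tau^n)$. For small $\tau>0$, the sign of a nonzero linear form at $Q(\tau)$ is the sign of its first nonzero coefficient. Hence an $n$-chain $c$ has a well-defined value $\mult(c)$ at $Q(\tau)$ for small $\tau>0$, and $\mult$ is invariant under $\bR_+^n$. Identifying $N_\infty$ with $\{\pm1\}^n$ we obtain a $V^*$-equivariant map
\[
\ev(c)=\sum_{\epsilon\in N_\infty}\mult(\epsilon c)[\epsilon]\ \in A[N_\infty].
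\]
Let $\Gamma'\subseteq\Gamma$ and let $M$ be a $\Gamma'$-module that is free over $\bZ$. The iterated connecting homomorphism of Lemma \ref{lemma:exact}, followed by $\ev$, is a map
\[
\Eis\colon H_{n-1}(\Gamma',\cC_0\otimes M)\lra H_0(\Gamma',A[N_\infty]\otimes M).
\]
It is functorial in $M$ and commutes with corestriction.

\subsection{Shintani zeta values}

\begin{prop}\label{prop:shintani}
Let $U\subseteq U_0$ be a subgroup of finite index consisting of totally positive units, and let $\Phi\in\cC_0$ be $U$-invariant. Then
\[
\sum_{x\in V^*/U}\Phi(x)\,[x]_\infty\,|\Norm(x)|^{-s}
\]
extends to an entire function whose value at $s=0$ is $\pm\Eis(\Phi\cap\eta_U)$. The sign is independent of $\Phi$.
\end{prop}

\begin{proof}
Let $\Phi\in\cC_0(L)$. We compare the coefficients of $[1]$. The argument uses only that $L$ is a $U$-stable lattice in $V$ with a $U$-invariant character $\omega$. Applied to the images of $\Phi,L,\omega$ under $\epsilon$, it therefore treats the coefficient of $[\epsilon]$ too.

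Choose a totally positive $\lambda\in L$ with $\omega(\lambda)=\zeta$. By the homotopy formula,
\[
(\gamma_1,\dots,\gamma_k)\longmapsto h_{\gamma_1\lambda}\cdots h_{\gamma_k\lambda}\Phi\in\cC_k
\]
is a $U$-equivariant chain map from the augmented homogeneous bar resolution of $\bZ$ to $\cC_\bullet$, lifting $1\mapsto\Phi$. So it computes the connecting homomorphism. Represent $\eta_U$ by a cycle $\sum_jn_j(\gamma_{j1},\dots,\gamma_{jn})$. Let $s_j\in\{0,\pm1\}$ be the sign of the determinant of the vectors $\lambda_{ji}=\gamma_{ji}\lambda$, and let $C_j$ and $P_j$ be the cone and the parallelepiped they span. For a polyhedron $P$, let $P'$ be the set of $x$ such that $x-Q(\tau)\in P$ for small $\tau>0$. Up to a universal sign, the coefficient of $[1]$ in $\Eis(\Phi\cap\eta_U)$ is
\begin{equation}\label{coeff}
(1-\zeta)^{-n}\sum_jn_js_j\sum_{x\in P_j'}\Phi(x).
\end{equation}

The group $U$ acts freely, properly and cocompactly on the contractible manifold $\bR_+^n/\bR_+$. Sending $(\gamma_1,\dots,\gamma_k)$ to the simplex with vertices $\gamma_i\lambda$ is an equivariant map from the bar resolution to its singular complex. It therefore carries $\eta_U$ to a fundamental class of the quotient, and this class is independent of $\lambda$. Taking local degrees, we find that the locally finite sum $\sum_{\gamma\in U}\sum_jn_js_j1_{\gamma C_j}$ is a constant $\pm1$ on $\bR_+^n$ away from the walls of the cones. Evaluate it at $x-Q(\tau)$. Since $(\gamma C_j)'=\gamma C_j'$, we get $\sum_\gamma\sum_jn_js_j1_{\gamma C_j'}=\pm1$ on all of $\bR_+^n$.

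If $s_j\ne0$, then $C_j'$ is the disjoint union of the translates of $P_j'$ by $\sum_i\bZ_{\ge0}\lambda_{ji}$. Moreover $P_j'\subseteq\bR_+^n$, because $-Q(\tau)\notin C_j$. Hence the coefficient of $[1]$ in the Dirichlet series is
\[
\pm\sum_jn_js_j\sum_{x\in P_j'}\Phi(x)\sum_{k\in\bZ_{\ge0}^n}\zeta^{k_1+\dots+k_n}\Norm\Bigl(x+\sum_ik_i\lambda_{ji}\Bigr)^{-s}.
\]
As in Shintani's work \cite{shintani}, the innermost sum equals
\[
\Gamma(s)^{-n}\int_{\bR_+^n}\frac{e^{-\langle x,y\rangle}}{\prod_i(1-\zeta e^{-\langle\lambda_{ji},y\rangle})}\,(y_1\cdots y_n)^{s-1}\,dy.
\]
The fraction is smooth and rapidly decreasing on the closed orthant. By integration by parts the expression is entire, and its value at $s=0$ is the value $(1-\zeta)^{-n}$ of the fraction at $y=0$. This gives \eqref{coeff}.
\end{proof}

\subsection{The Euler class}

Let $v_0$ be the archimedean place corresponding to the last coordinate, and put $\nu=\prod_{v\mid\infty}(1-[-1]_v)$. The inclusion induces an $N_\infty$-equivariant map $M_{S_\infty-\{v_0\}}\to A[N_\infty]/(\nu)$.

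\begin{prop}\label{prop:euler}
Let $\kappa\in H_{n-1}(\Gamma,\cC_0\otimes M)$, and let $\kappa(0)\in H_{n-1}(\Gamma,A\otimes M)$ be its image under evaluation at the origin. Then
\[
\Eis(\kappa)=\pm\,e_{S_\infty-\{v_0\}}\cap\kappa(0)\qquad\text{in }H_0(\Gamma,A[N_\infty]/(\nu)\otimes M).
\]
\end{prop}

\begin{proof}
Let $\cK_\bullet$ be the complex of germs at $0$ of chains. It is the augmented polyhedral chain complex of the sphere $S^{n-1}$, shifted by one. So $\cK_0=A$, and the only homology is $A\cdot[V]$ in degree $n$. The map $\ev$ factors through $\cK_n$, and $\ev([V])=\nu$.

Let $\cH_0=\cK_0$. For $k\ge1$ let $\cH_k\subseteq\cK_k$ be spanned by the two half-spaces $\bR^{k-1}\times\bR_\pm\times\{0\}$. We have $\Gamma$-equivariant maps of exact complexes
\[
\cC_\bullet\lra\cK_\bullet/A\cdot[V]\longleftarrow\cH_\bullet/A\cdot[V].
\]
Consequently $\Eis(\kappa)$ modulo $\nu$ can be computed from $\kappa(0)$ with the last complex.

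The line $B_k=A\cdot[\bR^k\times\{0\}]$ is isomorphic to $A\otimes M_W$, where $W$ consists of the first $k$ archimedean places. The sequence $0\to B_k\to\cH_k\to B_{k-1}\to0$ is isomorphic to the tensor product of $B_{k-1}$ with \eqref{aug} for the $k$-th place. Thus the iterated connecting homomorphism is, up to sign, the cap product with $e_{S_\infty-\{v_0\}}$ followed by the identification $B_{n-1}\cong\cH_n/B_n$. Finally, $\ev$ sends the generator $\bR^{n-1}\times\bR_+$ of $\cH_n/B_n$ to $\prod_{v\mid\infty,\,v\ne v_0}(1-[-1]_v)$.
\end{proof}

\section{Stickelberger elements and regulators}\label{sec:stick}

\subsection{The regulator}

For $1\le i\le t+1$ and $1\le j\le t$ put
\[
a_{ij}=[\rec_{v_1}(u_j)\cdots\rec_{v_{i-1}}(u_j)]\,([\rec_{v_i}(u_j)]-1)\ \in I_{v_i}.
\]
Row operations give $\cR=\det(a_{ij})_{i,j\le t}$. By the reciprocity law the $t+1$ rows of $(a_{ij})$ add up to zero, so every maximal minor equals $\pm\cR$.

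Let $G_\Sigma$ be the subgroup generated by the $G_v$ with $v\in\Sigma$. The Artin map induces a surjection $\Cl_{S,T}\to G/G_\Sigma$. Hence the image of $\cN$ in $\bZ[G/G_\Sigma]$ is a multiple of the norm element, that is, of the sum of all elements of the group.

\begin{lemma}\label{lemma:reg}
We have $\cR\in\prod_{v\in\Sigma-\{w\}}I_v$ for every $w\in\Sigma$. Moreover $2\cR\in J$ and $I(G)\cN\cR\subseteq J$.
\end{lemma}

\begin{proof}
The first assertion follows by omitting the row of $w$. It shows that $I_w\cR\subseteq J$ for all $w\in\Sigma$, which gives the third assertion because $I(G)\cN\subseteq\sum_{w\in\Sigma}I_w$. Let $v\mid\infty$. Since $\#\Sigma\ge2$ we have $\cR\in I_v=(1-[c_v])$, so $2\cR=(1-[c_v])\cR\in J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cong}}

Sending $f$ to the function $\omega f$ on $\wO\subseteq V$, extended by zero, is a $\Gamma$-equivariant map $C_c(F_{\wS},M)\to\cC_0\otimes M$. In this way we regard $\vartheta$ as an element of $H_{n-1}(\Gamma,\cC_0\otimes M_{\wS})$. The map $\rec=\prod_v\rec_v\colon N_{\wSi}\to G$ is trivial on $\Gamma$. Therefore
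\[
\pi=\rec\circ(1\otimes\iota)\colon A[N_\infty]\otimes M_{\wS}\lra A[G]
\]
factors through the $\Gamma$-coinvariants. It maps $(\nu)\otimes M_{\wS}$ into $JA[G]$.

\begin{prop}\label{prop:stick}
Let $\fp$ be the product of the primes in $\wS-S$. Then $\pi(\Eis(\vartheta))=\pm[\sigma_\fp^{-1}]\Theta$.
\end{prop}

\begin{proof}
Let $U$ be the kernel of $\Gamma\to N_{\wSi}$. It has finite index in $U_0$, and $\cor(\eta_U)=\pm[U_0:U]\eta_{U_0}$. Apply Prop.\ \ref{prop:shintani} to each coefficient of the functions $\omega\cdot\fa\phi$ of Lemma \ref{lemma:theta}, and cancel the index in the torsion-free group $A[G]$. We find that $\pm\pi(\Eis(\vartheta))$ is the value at $s=0$ of
\[
\sum_\fa\Norm(\fa\fp)^s\sum_{x\in(\wO-\{0\})/U_0}\omega(x)\rec\bigl([x]_\infty\cdot(\fa\phi)(x)\bigr)\,|\Norm(x)|^{-s}.
\]
A term is nonzero exactly when $\fb=x\fa^{-1}\fp^{-1}$ is integral and prime to $S$. By the reciprocity law it then contributes $\omega(x)[\sigma_{\fp\fb}^{-1}]\Norm(\fb)^{-s}$.

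For fixed $\fb$, the pairs $(\fa,xU_0)$ correspond to the $\Gamma$-orbits of generators of $\fb\wO$. These orbits are permuted simply transitively by $(\wO/\ft)^*$. The sum of $\omega(x)$ over them is therefore $(-1)^{\#T}\prod_{\fq\in T,\ \fq\mid\fb}(1-\Norm(\fq))$. Summing over $\fb$ gives $(-1)^{\#T}[\sigma_\fp^{-1}]$ times the series defining $\Theta$.
\end{proof}

Order $W=\wSi-\{v_0\}$ by listing first the places of $\Sigma-\{v_0\}$, in their given order. Propositions \ref{prop:stick} and \ref{prop:euler} and Lemma \ref{lemma:koszul} yield
\[
[\sigma_\fp^{-1}]\Theta\equiv\pm\pi(\det(\alpha_{vj}))\pmod{JA[G]}.
\]
To compute the right side, we divide the row of each $v\in\wS-S$ by $[\varpi_v]_v-1$ and apply $\rec$. These rows vanish in the columns $j\le t$. So we obtain a product $D_1D_2$, where $D_1$ is the minor with rows $\Sigma-\{v_0\}$ and columns $j\le t$. The entries of $D_1$ agree with the $a_{ij}$ modulo $I_{v_0}I_{v_i}$. Hence $D_1\equiv\pm\cR\pmod J$, and only the image of $D_2$ in $\bZ[G/G_\Sigma]$ matters.

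Let $Z'$ be the free abelian group on $\wS-S$, and let $\bar u_j$ be the image of $u_j$ in it. Then $Z'/\langle\bar u_{t+1},\dots,\bar u_d\rangle=\Cl_{S,T}$. The image of $D_2$ is that of a determinant $\det(\beta_{vj})\in\bZ[Z']$, where $\beta_{vj}$ has augmentation $\ord_v(u_j)$ and
\[
\sum_{v\in\wS-S}([v]-1)\beta_{vj}=[\bar u_j]-1.
\]
By Cramer's rule, the image of this determinant in $\bZ[\Cl_{S,T}]$ is killed by every $[v]-1$. Its augmentation is $\pm\#\Cl_{S,T}$. So it is the norm element up to sign, and $D_1D_2\equiv\pm\cN\cR\pmod J$. Lemma \ref{lemma:reg} allows us to drop the sign and the factor $[\sigma_\fp^{-1}]$. Thus $\Theta-\cN\cR\in JA[G]$. Since this element has rational coefficients, it lies in $J\otimes(A\cap\bQ)$.

If $T$ contains primes of two residue characteristics, then $1-\zeta$ is a unit of $\bZ[\zeta]$ and we are done. Otherwise $A\cap\bQ=\bZ[1/\ell]$, where $\ell$ is the common residue characteristic. It remains to prove the congruence over $\bZ_{(\ell)}$, which we do by varying $T$ as in \cite{gs}.

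Admissibility gives $\mu_\ell\not\subseteq K$. So $\ell$ is odd, and $\cR\in J\otimes\bZ_{(\ell)}$ by Lemma \ref{lemma:reg}. Choose a prime $\fq\notin S$ of large residue characteristic that splits completely in $K$ but not in $K(\mu_\ell)$. What we have proved, applied to the admissible set $\{\fq\}$, shows that $(1-\Norm(\fq))\Theta_{S,\emptyset}(K/F)\in J\otimes\bZ_{(\ell)}$. The first factor is prime to $\ell$, so $\Theta\in J\otimes\bZ_{(\ell)}$ too. This proves the congruence. The last assertion of Theorem \ref{thm:cong} is in Lemma \ref{lemma:reg}. \qed

\section{Gross' tower of fields conjecture: lower bounds}\label{sec:lower}

The lower bounds in Theorem \ref{thm:main} increase with $S$. It therefore suffices to prove them for $\Theta=\Theta_{S,T}(K/F)$, with $K/F$ unramified outside $\Sigma$.

\subsection{The analytic order of vanishing}

\begin{lemma}\label{lemma:corank}
Let $H'\subseteq G$ be a subgroup, let $\varepsilon\colon H'\to\{\pm1\}$ be a character, and let $I_\varepsilon\subseteq\bZ[G]$ be generated by the elements $[h]-\varepsilon(h)$. Suppose that a square matrix over $\bZ[G]$ has corank at least $m$ under every character of $G$ extending $\varepsilon$. Then its determinant lies in $I_\varepsilon^m$.
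\end{lemma}

\begin{proof}
Choose a surjection $P\to G$ with $P$ free abelian of finite rank, and lift the matrix to $\bZ[P]$. Let $P'$ be the preimage of $H'$, and let $\fb\subseteq\bZ[P]$ be generated by the $[p]-\varepsilon(p)$ with $p\in P'$. The ring $\bZ[P]/\fb^m$ is free over the corresponding quotient of $\bZ[P']$, which has the form $\bZ[Y_1,\dots,Y_k]/(Y_1,\dots,Y_k)^m$. So it is torsion-free, and $\fb^m=\bZ[P]\cap\fb^m\bC[P]$.

The ring $\bC[P]/\fb\bC[P]$ is a quotient of $\bC[G]$. Hence $\fb\bC[P]$ is the product of the maximal ideals $\fm_\chi$ attached to the characters $\chi$ extending $\varepsilon$. By hypothesis the lifted determinant lies in every $\fm_\chi^m$, and so in $\fb^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The ideal $J$ is generated by the determinants of the diagonal matrices with entries $[g_v]-1$, where $v\in\Sigma$ and $g_v\in G_v$. The element $\cN\cR$ is the determinant of the block diagonal matrix with blocks $\cN$ and $(a_{ij})_{i,j\le t}$. We claim that all these matrices have corank at least $r_S(\chi)$ under each character $\chi$ of $G$.

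For the diagonal matrices this is clear from \eqref{order}. For the last matrix, let $k$ be the number of $v\in\Sigma$ with $\chi_v=1$. If $k\le t$, then $k$ of the $t+1$ rows of $(\chi(a_{ij}))$ vanish and the others add up to zero, so the rank is at most $t-k$. If $k=t+1$, then all $\chi(a_{ij})$ vanish, and so does $\chi(\cN)$ unless $\chi=1$. This proves the claim. Now apply Theorem \ref{thm:cong} and Lemma \ref{lemma:corank} with $H'=H$ and $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(b)]
Let $m$ be the stated minimum. If $S=\emptyset$ then $m=0$, so we may assume that $v_{t+1}\in S$. In each of the matrices above, remove a factor $1-[c_v]$ from the row of each $v\mid\infty$. This does not change the corank under totally odd characters.

Let $H'$ be generated by $H$ and the $c_v$, and let $\varepsilon$ be the restriction to $H'$ of a totally odd character of $\Delta$. The extensions of $\varepsilon$ to $G$ are exactly the totally odd characters of $\Delta$. Lemma \ref{lemma:corank} gives $\Theta\in\nu I_\varepsilon^m$, where now $\nu=\prod_{v\mid\infty}(1-[c_v])$. Since $\nu[c_v]=-\nu$ we have $\nu I_\varepsilon=\nu I$. Hence $\Theta\in I^m$.
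\end{proof}

\subsection{Fields without CM subfields}

Assume that $E$ contains no CM field. Then the product of the sign characters is nontrivial on the kernel of $N_\infty\to\Delta$. So there is a set $\Omega\subseteq S_\infty$ of odd cardinality with $y=\prod_{v\in\Omega}c_v\in H$.

If $\Omega=\Sigma$, then $y=\prod_v\rec_v(-1)=1$. In that case $G$ has no totally odd character, and $\Theta=0$ by \eqref{order}. We may therefore choose $v'\in\Omega$ and $v''\in\Sigma-\Omega$. Put $\fa=(2)+I$. Since $[c_v]$ acts as $-1$ on $I_v$, and $2(1-[y])=(1-[y])^2$, we have
\begin{equation}\label{ytrick}
\prod_{v\in\Omega}I_v=(1-[y])\prod_{v\in\Omega-\{v'\}}I_v,\qquad(1-[y])\fa^k\subseteq I^{k+1}.
\end{equation}
This reduces the problem to one about powers of $\fa$, which can be treated locally.

A maximal ideal $\fm\supseteq\fa$ of $\bZ[G]$ is the kernel of the reduction, modulo a prime above $2$, of a character $\psi$ of $\Delta$ of odd order. Elements of odd order in $\Ker\psi$ become $1$ in $\bZ[G]_\fm$. So if $\psi_v=1$, then $I_v$ is generated at $\fm$ by the $[g]-1$ with $g\in G_v$ of $2$-power order.

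\begin{lemma}\label{lemma:weight}
Let $\Lambda$ be a commutative ring and $\fb$ an ideal containing $2$. Let $D$ be a product of cyclic $2$-groups of orders $q_1,\dots,q_k$, with a homomorphism $D\to(\Lambda/\fb)^*$. If $y_j\in\Lambda$ and $h_j\in D$ satisfy $y_j\equiv h_j-1\pmod\fb$, then $\prod_jy_j\in\fb^m$ for
\[
m=\Bigl\lceil\sum_j\frac1{\ord h_j}-\sum_i\Bigl(1-\frac1{q_i}\Bigr)\Bigr\rceil.
\]
\end{lemma}

\begin{proof}
Let $g_i$ generate the $i$-th factor, and let $x_i\in\Lambda$ lift $g_i-1$. Then $g_i^{2^a}-1\equiv x_i^{2^a}\pmod\fb$, and in particular $x_i^{q_i}\in\fb$. Give $\fb^a\prod x_i^{a_i}$ the weight $a+\sum a_i/q_i$. If $h_j$ has order $f$, then $y_j$ lies in the ideal generated by $\fb$ and the $x_i^{\max(1,q_i/f)}$, all of which have weight at least $1/f$. So $\prod y_j$ is a sum of terms of weight at least $\sum_j1/\ord h_j$. It remains to note that $\lfloor a_i/q_i\rfloor\ge a_i/q_i-(1-1/q_i)$.
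\end{proof}

Let $\cG$ be the pro-$2$ Sylow subgroup of $\Gal(F^{\rm ab}/F)$ and $\Delta_2$ its image in $\Delta$. By Pontryagin duality, a character of $\cG$ is a $2^N$-th power if and only if it is trivial on $\cG[2^N]$. As $\Delta_2$ is finite, we can choose a finite subgroup $\cT\subseteq\cG$ such that $X_\infty$ and $X_1$ consist of the characters of $\Delta_2$ that are trivial on $\cT$ and on $\cT[2]$, respectively.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(c)]
For a finite set of places $W$ put
\[
w(W)=\min_{\xi\in X_1}\sum_{v\in W}\frac1{\max(d_v,\ord\xi_v)}.
\]
Choose a free abelian group $P$ of finite rank and a map $P\to\cG$ whose composite with $\cG\to\Delta_2$ is onto. Put $\Lambda=\bZ[\cT\times P]$ and $\fb=\Ker(\Lambda\to\bF_2[\Delta_2])$. These objects depend only on $E/F$. We claim that there is a constant $c$ such that
\begin{equation}\label{universal}
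\prod_{v\in W}([g_v]-1)\in\fb^{\lceil w(W)\rceil-c}
\end{equation}
for all $W$ and all $g_v\in\cT\times P$ that map into the decomposition group of $v$ in $\Delta$.

For a character $\theta$ of $\cT$ consider the quotient $\Lambda_\theta=\bZ[\theta][P]$ of $\Lambda$. The map $\Delta_2\to(\Lambda_\theta/\fb\Lambda_\theta)^*$ factors through the quotient $D$ of $\Delta_2$ by the image of $\theta^{-1}(\{\pm1\})$. In $D$ the image of $\cT[2]$ is trivial and the image of $\cT$ is cyclic. So the character group of $D$ is generated by $X_\infty$ and a single $\xi\in X_1$, and the order of $g_v$ in $D$ is at most $\max(d_v,\ord\xi_v)$. By Lemma \ref{lemma:weight}, the inclusion \eqref{universal} holds in every $\Lambda_\theta$ with $c$ the rank of $\Delta_2$. The ring $\Lambda$ is a submodule of the finitely generated $\Lambda$-module $\prod_\theta\Lambda_\theta$. The claim now follows from the Artin--Rees lemma.

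By Theorem \ref{thm:cong}, Lemma \ref{lemma:reg} and \eqref{ytrick} we have $\Theta\in(1-[y])J'$, where $J'=\prod_{v\in\Sigma-\{v',v''\}}I_v$. Localize at $\fm\supseteq\fa$, with character $\psi$, and let $W$ be the set of $v\in\Sigma-\{v',v''\}$ with $\psi_v=1$. The map $\Lambda\to\bZ[G]$ sends $\fb$ into $\fa$. For $v\in W$, each of the local generators of $I_v$ is congruent modulo $\fa$ to the image of some $[g_v]-1$. Expand the product and apply \eqref{universal} to the subsets $W'\subseteq W$. Since $w(W')+\#(W-W')\ge w(W)$, we obtain $J'_\fm\subseteq\fa_\fm^{\lceil w(W)\rceil-c}$. Omitting $v'$ and $v''$ has lowered $w$ by at most $2$. Taking the minimum over $\psi$ and using \eqref{ytrick} finishes the proof.
\end{proof}

For part (d), let $E^\circ$ be the fixed field of $\cT[2]$ in $E$. It is totally real, $\Gal(E/E^\circ)\cong(\bZ/2)^b$, and the Sylow $2$-subgroup $C$ of $\Gal(E^\circ/F)$ is cyclic with character group $X_1$. Let $f_v$ be the order of the decomposition group $C_v\subseteq C$. By \eqref{order},
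\begin{equation}\label{wpsi}
w_\psi(S):=\frac1q\sum_{\xi\in X_1}r_S(\psi\xi)=\sum_{v\in\Sigma,\ \psi_v=1}\frac1{f_v}-\begin{cases}1/q&\text{if }\psi=1,\\0&\text{if }\psi\ne1.\end{cases}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(d)]
Let $\fa^\circ=\Ker(\bZ[G]\to\bF_2[\Gal(E^\circ/F)])$ and $k=\min_\psi\lfloor w_\psi(S)\rfloor$. We first show that $\Theta\in(1-[y])(\fa^\circ)^{k-1}$. Since $1-[y]$ divides $\Theta$, it is enough to check this at the maximal ideals $\fm\supseteq\fa^\circ$. We use Lemma \ref{lemma:weight} with $D=C$, where its exponent is $\lfloor\sum_j1/\ord h_j\rfloor$.

If the character $\psi$ of $\fm$ is nontrivial, then $I(G)\not\subseteq\fm$. By Theorem \ref{thm:cong}, $\Theta$ lies locally in $J=(1-[y])\prod_{v\ne v'}I_v$. The assertion follows from \eqref{wpsi}, because $f_{v'}=1$.

Let $\psi=1$. As $f_v=1$ on $\Omega$, we may choose $v''$ so that $f=f_{v''}$ is the maximum of the $f_v$ on $\Sigma$. Then $C/C_{v''}$ is a quotient of $G/G_\Sigma$. So the image of $\cN$ in $\bF_2[C/C_{v''}]$ is a multiple of the norm element $([g]-1)^{q/f-1}$, where $g\in G$ lifts a generator of $C$. Theorem \ref{thm:cong} shows that, locally at $\fm$,
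\[
\Theta\in(1-[y])\cdot\bigl(\fa^\circ+I_{v''}+([g]-1)^{q/f-1}\bZ[G]\bigr)\cdot J'.
\]
The middle factor contributes at least $1/f-1/q$ to the sum in Lemma \ref{lemma:weight}, so the assertion follows again from \eqref{wpsi}.

Finally, $\fa^\circ$ is generated by $\fa$ and $b$ elements $1-[\beta]$ with $\beta^2=1$. These satisfy $(1-[\beta])^j=2^{j-1}(1-[\beta])$ for $j\ge1$. Hence $(\fa^\circ)^{k-1}\subseteq\fa^{k-1-b}$, and \eqref{ytrick} gives $\Theta\in I^{k-b}$.
\end{proof}

\section{Towers with minimal vanishing}\label{sec:upper}

We write $F_\chi$ for the field cut out by a character $\chi$. Recall that $\chi(\Theta_{S,T})=L_{S,T}(\chi^{-1},0)$. A set $T$ containing primes of two residue characteristics is always admissible.

\subsection{The upper bound in Theorem \ref{thm:main}(b)}

Let $\chi$ be a totally odd character of $\Delta$, and let $W=\{v\in S\mid\chi_v=1\}$, so that $\#W=r_S(\chi)$. Fix $T$ with two residue characteristics. By \eqref{order}, the algebraic integer $\alpha=L_{S-W,T}(\chi^{-1},0)$ is nonzero. Let $h$ be the class number of $F$. Choose an odd prime $p$ that is unramified in $E/\bQ$ and prime to $\alpha$, $h$, $[E:F]$ and the primes in $S$. For $v\in W$ let $\pi_v$ generate $v^h$.

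Put $F_1=F(\mu_p,(\cO_F^*)^{1/p})$. The extensions $F_1(\pi_v^{1/p})/F_1$ have degree $p$ and are independent, as their ramification at $W$ shows. Their compositum meets $E$ only in $F$, by the choice of $p$. By Chebotarev's theorem there is a prime $\fl\notin S\cup T$, completely split in $F_1$, such that $\chi(\sigma_\fl)\ne1$ and no $\pi_v$ is a $p$-th power modulo $\fl$. Since $p\nmid h$, there is a character $\rho$ of order $p$ and conductor $\fl$. It satisfies $\rho(\sigma_v)\ne1$ for all $v\in W$.

Let $K=EF_\rho$ and $S'=S\cup\{\fl\}$. Then
\[
\chi\rho(\Theta_{S',T}(K/F))=L_{S'-W,T}((\chi\rho)^{-1},0)\prod_{v\in W}(1-\rho(\sigma_v)^{-1}).
\]
By the integrality of $\Theta_{S'-W,T}(F_\chi F_\rho/F)$, the $L$-value is congruent modulo $1-\zeta_p$ to $(1-\chi(\sigma_\fl)^{-1})\alpha$, which is prime to $p$. Since $\chi\rho(I)\subseteq(1-\zeta_p)$, we conclude that $\Theta_{S',T}(K/F)\notin I^{r_S(\chi)+1}$. \qed

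\subsection{The upper bound in Theorem \ref{thm:main}(c)}

Fix $\psi$ and $\xi\in X_1$, and let $w$ be the corresponding sum in Theorem \ref{thm:main}(c). In this subsection ``bounded'' means bounded independently of $S$ and of the integer $N$ below.

Choose a finite set of primes $S_0$, containing those above $2$ and those ramified in $E$, such that the ring of $S_0$-integers is principal. Let $U$ be its unit group and $\Sigma_0=S_0\cup S_\infty$. The idele class group of $F$ is then
\begin{equation}\label{idele}
\Bigl(\prod_{v\in\Sigma_0}F_v^*\times\prod_{v\notin\Sigma_0}\cO_v^*\Bigr)\Big/U.
\end{equation}
Choose $\chi$ with $\chi^2=\xi$. After a quadratic twist, $\chi$ is totally odd and ramified at some prime outside $S_0$. Let $S_1$ consist of $S_0$ and the primes ramified in $F_\chi$. Since $m(E/F,S)$ increases with $S$, we may assume $S\supseteq S_1$, at the cost of a bounded change in $w$.

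Let $\theta_i\colon\cG\to\bZ/q_i$, for $1\le i\le k$, be surjections corresponding to generators of $X_\infty$. Put $q_0=1$.

\begin{lemma}\label{lemma:lift}
For all large $N$ there exist a set $Q$ of primes outside $S$, of bounded cardinality, and homomorphisms $\tilde\theta_0,\dots,\tilde\theta_k\colon\cG\to\bZ/2^N$ unramified outside $\Sigma_0\cup Q$, such that
\begin{enumerate}
\item[(a)] $\tilde\theta_i$ lifts $\theta_i$ for $i\ge1$;
\item[(b)] $\tilde\theta_0(\sigma_v)$ is odd for all $v\in S-S_1$;
\item[(c)] $\chi(\sigma_\fq)\ne1$ for all $\fq\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $F'=F(\mu_{2^N},U^{1/2^N})$ is unramified outside $\Sigma_0$, so it does not contain $F_\chi$.

Let $i\ge1$. By the definition of $X_\infty$ there is some lift of $\theta_i$ to $\bZ/2^N$. Its restrictions to the groups $\cO_\fq^*$ with $\fq\notin\Sigma_0$ are residue characters with values in $q_i\bZ/2^N\bZ$. By \eqref{idele}, we may replace them by any other finite family of such residue characters with the same sum on $U$.

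The subgroup of $\Hom(U,q_i\bZ/2^N\bZ)$ generated by all such residue characters is a $2$-group of rank at most $\#\Sigma_0$. It is therefore generated by at most $\#\Sigma_0$ of them, so that many primes suffice. The residue characters at $\fq$ are multiples of a power residue symbol. Hence their restrictions to $U$ depend only on the Frobenius class of $\fq$ in $\Gal(F'/F)$. By Chebotarev's theorem we can keep this class while moving $\fq$ outside $S$ and arranging (c).

For $v\in S-S_1$ let $\pi_v$ generate $v$ in the ring of $S_0$-integers. Considering ramification, we see that the fields $F'(\sqrt{\pi_v})$ and $F'F_\chi$ are nontrivial independent extensions of $F'$. So there is a prime $\fq\notin S$, completely split in $F'$ and satisfying (c), modulo which no $\pi_v$ is a square. A surjection $(\cO_F/\fq)^*\to\bZ/2^N$ is trivial on $U$. By \eqref{idele} it defines a homomorphism $\tilde\theta_0$, and this satisfies (b).
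\end{proof}

Let $K$ be generated by $E$, $F_\chi$ and the fields cut out by the $\tilde\theta_i$. Let $\cO=\bZ_2[\psi\chi]$, with valuation normalized by $\val(2)=1$. Fix $a$ with $\mu_{2^a}\not\subseteq F_{\psi\chi}$. Let $T$ consist of two primes outside $S\cup Q$, of different residue characteristics, that split completely in $F_{\psi\chi}$ and have norm $\not\equiv1\pmod{2^a}$. The number $L_{S_1}((\psi\chi)^{-1},0)$ is nonzero provided that $\chi_v\ne1$ for all $v\in S_0$, and we include this condition in the choice of the quadratic twist above. Then (c) and the choice of $T$ show that
\begin{equation}\label{bounded}
\val\bigl(\psi\chi(\Theta_{S_1\cup Q,T}(K/F))\bigr)\le c
\end{equation}
for a constant $c$ independent of $S$ and $N$.

Extend $\val$ to the monomial valuation on $\cA=\cO[\![z_0,\dots,z_k]\!]$ with $\val(z_i)=1/q_i$. Let $\cA_M$ be the ideal of elements of valuation at least $M$. We have $(1+z_i)^{q_i}\equiv1\pmod{\cA_1}$. So if we fix $M>w+c+1$ and then take $N$ large, the formula
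\[
\rho(g)=\psi\chi(g)\prod_{i=0}^k(1+z_i)^{\tilde\theta_i(g)}
\]
defines a ring homomorphism $\rho\colon\bZ[G]\to\cA/\cA_M$. For $g\in H$ we have $\psi\chi(g)=\pm1$ and $q_i\mid\tilde\theta_i(g)$. Hence $\rho(I)\subseteq\cA_1/\cA_M$.

Let $v\in S-S_1$. If $\psi_v\ne1$, then $1-\rho(\sigma_v)$ is a unit. If $\psi_v=1$, its valuation is at most $1/\max(d_v,\ord\xi_v)$, for the following three reasons.
\begin{itemize}
\item The coefficient of $z_0$ is a unit, by (b).
\item If $\theta_i(\sigma_v)$ has order $f>1$, the coefficient of $z_i^{q_i/f}$ is a unit.
\item If $\xi_v\ne1$, the constant term $1-\chi(\sigma_v)$ has valuation $1/\ord\xi_v$.
\end{itemize}
Now
\[
\Theta_{S\cup Q,T}(K/F)=\Theta_{S_1\cup Q,T}(K/F)\prod_{v\in S-S_1}(1-[\sigma_v^{-1}]).
\]
By \eqref{bounded}, the image of the first factor under $\rho$ has a constant term of valuation at most $c$. So the image of the product has valuation at most $w+c<M$. It follows that $m(E/F,S)\le w+c$. \qed

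\subsection{Equality in Theorem \ref{thm:main}(d)}

We need the following result of Dasgupta, Kakde and Silliman. It is \cite[Theorem 1]{dks} for minimal $S$; adding a prime to $S$ multiplies both sides by its Euler factor \cite[\S2.2]{dks}. The module $\nabla$ is the Ritter--Weiss module, and the exact sequence is in \cite[Appendix A]{dk}.

\begin{theo}\label{theo:dks}
Let $K$ be a CM field with complex conjugation $c$, and let $T$ consist of one prime of residue characteristic greater than $n+1$. There is an exact sequence of $\bZ[G]$-modules
\[
0\lra\Cl_{S,T}(K)\lra\nabla\lra X\lra0,\qquad X=\Ker\Bigl(\bigoplus_{v\in\Sigma}\bZ[G/G_v]\to\bZ\Bigr),
\]
such that $\Theta_{S,T}(K/F)$ generates the Fitting ideal of $\nabla\otimes_{\bZ[G]}\bZ_2[G]/(1+[c])$.
\end{theo}

Let $\xi$ generate $X_1$, and let $\psi$ have maximal order among the characters of $\Delta$ of odd order. Enlarge $S$ so that it contains the primes above $2$ and a prime $v^*$ with $f_{v^*}=q$. For a totally odd $\chi$ with $\chi^2=\xi$, put $K_0=E^\circ F_\chi$ and $G_0=\Gal(K_0/F)$. The field $K_0$ is a CM quadratic extension of $E^\circ$.

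\begin{lemma}\label{lemma:seed}
After enlarging $S$ we can choose $\chi$, unramified outside $\Sigma$, and $T=\{\fq\}$, of arbitrarily large residue characteristic, such that $\val(\psi\chi(\Theta_{S,T}(K_0/F)))=w_\psi(S)$.
\end{lemma}

\begin{proof}
Start with any such $\chi$ that is nontrivial at all $v\in S$, and add its ramified primes to $S$. Let $k$ be the residue field of $\cO=\bZ_2[\psi\chi]$. Consider the Galois module $Y=k(\psi)$ and its Cartier dual $Y^*=k(\psi^{-1})$.

Define local conditions $\cL_v\subseteq H^1(F_v,Y)$ as follows. For $v\notin\Sigma$ take the unramified classes. For $v\in\Sigma$ take $H^1(G_{0,v},Y)$. This space is zero if $\psi_v\ne1$, and otherwise it is the line spanned by the quadratic character in $\langle\chi_v\rangle$. Let $\Sel$ and $\Sel^*$ be the Selmer group and the dual Selmer group. We have $\dim\cL_v=\dim H^0(F_v,Y)$ for all $v$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{nsw},
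\[
\frac{\#\Sel}{\#\Sel^*}=\frac{\#H^0(F,Y)}{\#H^0(F,Y^*)}\prod_v\frac{\#\cL_v}{\#H^0(F_v,Y)},
\]
therefore gives $\dim\Sel=\dim\Sel^*$.

\emph{Step 1: shrinking the Selmer group} (compare \cite{mr}). The groups $H^1(\Gal(E^\circ/F),Y)$ and $H^1(\Gal(E^\circ/F),Y^*)$ have the same dimension $\delta$, which is $1$ if $\psi=1$ and $q>1$, and $0$ otherwise. Suppose $\dim\Sel>\delta$. Then each of $\Sel$ and $\Sel^*$ contains a class that remains nonzero over $E^\circ$. A group is not the union of two proper subgroups, so there is a prime $\fl\notin S$, completely split in $E^\circ$, at which both classes are nonzero.

By the reciprocity law, applied with the class in $\Sel^*$, any class satisfying the conditions away from $\fl$ is unramified at $\fl$. Hence replacing $\cL_\fl$ by the line spanned by a ramified quadratic character $\epsilon_\fl$ makes $\Sel$ strictly smaller. The equality $\dim\Sel=\dim\Sel^*$ persists. Add $\fl$ to $S$, and repeat until $\dim\Sel\le\delta$.

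\emph{Step 2: twisting $\chi$.} Twist $\chi$ by the character of $F(\sqrt a)$, where the square classes of $a$ at $\Sigma$ are chosen so that $\chi_v$ is unchanged at the old places and becomes $\epsilon_\fl$ at each new prime $\fl$. The part of $(a)$ prime to $S$ can be moved freely within a ray class.

If $\psi\xi\ne1$, the primes $\fr$ with $\psi\xi(\sigma_\fr)\ne1$ generate every ray class group, so we may assume that only such primes occur. Add them to $S$. At each of them $H^1(G_{0,\fr},Y)$ equals the unramified subspace: either both are zero, or the quadratic character in $\langle\chi_\fr\rangle$ is a power of $\xi_\fr$. So $\Sel$ does not change. If $\psi\xi=1$, we arrange that the part of $(a)$ prime to $S$ is a single prime, and add it to $S$. This raises $\dim\Sel$ from $0$ to at most $1$.

In either case the local conditions are now those attached to the new $\chi$ and $S$, and $\dim\Sel\le\dim H^1(G_0,Y)$. Since $\Sel$ contains $H^1(G_0,Y)$, the two are equal.

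\emph{Step 3: the class group.} If $\psi\ne1$, choose $\fq$ with $\psi_\fq\ne1$, so that $H^1(F_\fq,Y)=0$. If $\psi=1$, choose $\fq$ at which the generator of $\Sel^*$ is nonzero. In both cases, dropping the condition at $\fq$ does not enlarge $\Sel$.

Let $K_1/K_0$ be the class field of $\Cl_{S,T}(K_0)$. Every $G_0$-homomorphism $\Cl_{S,T}(K_0)\to Y$ extends to a class in $H^1(\Gal(K_1/F),Y)$. Indeed, if $\psi\ne1$ then $H^2(G_0,Y)=0$. If $\psi=1$ then $G_{0,v^*}=G_0$, so a decomposition group at $v^*$ splits $\Gal(K_1/F)\to G_0$. The extended class satisfies the local conditions away from $\fq$, and hence lies in $H^1(G_0,Y)$. So the homomorphism is zero. By Nakayama's lemma, $\Cl_{S,T}(K_0)\otimes_{\bZ[G_0]}\cO=0$, where $G_0$ acts on $\cO$ through $\psi\chi$.

By Theorem \ref{theo:dks}, $\psi\chi(\Theta_{S,T}(K_0/F))$ now generates the Fitting ideal of $X\otimes_{\bZ[G_0]}\cO$. This module is $\bigoplus_v\cO/\psi\chi(I_v)\cO$, where $v$ runs through $\Sigma$ if $\psi\ne1$ and through $\Sigma-\{v^*\}$ if $\psi=1$. The summand at $v$ vanishes if $\psi_v\ne1$. Otherwise $\chi_v$ has order $2f_v$, so $\psi\chi(I_v)$ has valuation $1/f_v$. Compare with \eqref{wpsi}.
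\end{proof}

Let $\psi'$ be a character of $\Delta$ of odd order. Either it has the same kernel as $\psi$, and then $w_{\psi'}=w_\psi$, or there are infinitely many primes with $\psi'_v=1$ and $\psi_v\ne1$. Adding such primes to $S$ increases $w_{\psi'}$ and changes neither side of Lemma \ref{lemma:seed}. So we may assume that $w_\psi(S)$ is the least of the $w_{\psi'}(S)$.

Put $K=EK_0$. We take the residue characteristic of $\fq$ so large that $T$ is admissible for $K$. Since $K_0\not\subseteq E$, we have $\Gal(K/E^\circ)=H\times B$, where $H=\{1,y\}$ and $B=\Gal(K/K_0)\cong(\bZ/2)^b$. Let $\beta_1,\dots,\beta_b$ be a basis of $B$. Form $S'$ by adding to $S$ a further $b$ primes, different from $\fq$, with Frobenius elements $y\beta_1,\dots,y\beta_b$. They split completely in $E^\circ$, so every $w_{\psi'}$ increases by $b$.

In the ring $\bZ[G]/(1+[y])$ the ideal $I$ becomes $(2)$, and $\Theta_{S',T}(K/F)$ becomes $\Theta_{S,T}(K/F)\sum_{\beta\in B}[\beta]$. This ring is free over $\bZ[B]$. So if $\Theta_{S',T}(K/F)\in I^m$, then $2^m$ divides the image of $\Theta_{S,T}(K_0/F)$ in $\bZ[G_0]/(1+[y])$. Since $\psi\chi(y)=-1$, Lemma \ref{lemma:seed} gives
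\[
m\le\lfloor w_\psi(S)\rfloor=\min_{\psi'}\lfloor w_{\psi'}(S')\rfloor-b.
\]
Thus equality holds in (d) for $S'$, and the proof of Theorem \ref{thm:main} is complete. \qed

\begin{remark}\label{rem:error}
Equality in (d) cannot hold for every $S$. Take $E=F$ real quadratic and $S=\emptyset$, so that the bound is $1$. It is attained for $F=\bQ(\sqrt3)$: with $K=\bQ(\mu_{12})$ and $T$ a prime above $13$ one finds $\Theta=[c]-1\notin I^2$. If the class number of $F$ is even, then $\cN\in(2)+I$, and Theorem \ref{thm:cong} gives $\Theta_{\emptyset,T}(K/F)\in I^2$. Together with part (a) for nonempty $S'$, this shows that $m(F/F,\emptyset)\ge2$.
\end{remark}

\end{document}
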